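\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}

\title{\sc Holes that create no bound state: on a conjecture of Berestycki}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hole need not produce a solution of
\[
-\Delta u+u=u^p,\quad u>0\ \text{ in } D,\qquad u\in H^1_0(D),
\]
where $D\subset\R^N$ is unbounded, $N\ge2$ and $p>1$ is subcritical. Berestycki conjectured that the problem is solvable in an Esteban--Lions domain with a hole. As a statement about all holes, this fails in every Esteban--Lions domain: after the removal of finitely many sufficiently small star-shaped holes there is still no solution, at any energy level. For a small hole at large distance $h$ from the boundary of a half-space we find the sharp threshold. Solutions appear when the capacity of the hole crosses an explicit multiple of $h^{-(N-1)/2}e^{-2h}$. Finally, for $p$ close to $1$, we exhibit a convex hole which destroys all positive solutions of an infinite cylinder. Hence the Bahri--Lions theorem on exterior domains has no analogue for cylinders.
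\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an unbounded domain of $\R^N$, $N\ge2$. This paper concerns the solvability of
\begin{equation}\label{P}
\begin{cases}
-\Delta u+u=u^p&\text{in } D,\\
u>0,\qquad u\in H^1_0(D),
\end{cases}
\end{equation}
where $1<p<\frac{N+2}{N-2}$ if $N\ge3$, and $p>1$ if $N=2$. The set $D$ will be obtained by removing compact sets, the \emph{holes}, from a simpler domain. No bound on the energy and no symmetry is imposed on the solutions.

\subsection{Motivations}

On bounded domains \eqref{P} is always solvable, while on unbounded ones the answer depends on the geometry. A smooth connected open set $\Omega$, with outer normal $\nu$, is called an \emph{Esteban--Lions domain} if, after a rotation,
\begin{equation}\label{EL}
\nu_N\le0\quad\text{and}\quad \nu_N\not\equiv0\qquad\text{on }\partial\Omega .
\end{equation}
Half-spaces, smooth epigraphs and half-cylinders with a rounded end are examples. Esteban and Lions \cite{EL} proved that \eqref{P} has no solution in such a domain.

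Holes usually work in the opposite direction. For the critical exponent in a bounded domain, Coron \cite{Co} showed that a small hole creates a positive solution, and Bahri and Coron \cite{BCo} showed that nontrivial $\mathbb Z_2$-homology is enough. For \eqref{P} in an exterior domain, Benci and Cerami \cite{BCe} found a solution when the hole is small, and Bahri and Lions \cite{BL} found one for every hole.

Berestycki conjectured that \eqref{P} is solvable in an Esteban--Lions domain with a hole; the conjecture is reported by Wang in \cite{W2,W3}. Wang confirmed it for particular holes, small and far from the boundary, in a half-space \cite{W1} and in a half-strip \cite{W2}. Similarly, an infinite cylinder carries a solution \cite{LTW}, and so does a cylinder with a small hole, see \cite{W3}. These results correspond to that of Benci and Cerami. To our knowledge, it has remained undecided whether the restrictions on the hole can be removed, as they were in \cite{BL}. The identity of \cite{EL} does not settle the matter by itself, because $\nu_N$ takes both signs on the boundary of any hole.

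\subsection{Main results}

We prove that the restrictions cannot be removed. Call $K$ an \emph{admissible hole} if it is the closure of a smooth bounded open set which contains the origin and is star-shaped with respect to it. Our first result is proved in Section \ref{sec:EL}.

\begin{theorem}\label{thm:1}
Let $\Omega$ be any Esteban--Lions domain and let $x_1,\dots,x_\ell\in\Omega$ be distinct. There exists $\delta_0>0$ such that, for all admissible holes $K_1,\dots,K_\ell\subset B_{\delta_0}$, problem \eqref{P} has no solution in
\[
D=\Omega\setminus\bigcup_{j=1}^\ell(x_j+K_j).
\]
\end{theorem}

In particular, the distance from the boundary required in \cite{W1,W2} must depend on the size of the hole. In the half-space we determine this dependence exactly. Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^p$ in $\R^N$, and let $\Gamma$ be the decaying fundamental solution of $-\Delta+1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $H^1(\R^N)$, and set
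\[
\cp K:=\min\{\|v\|^2:\ v\in H^1(\R^N),\ v=1\text{ on }K\},
\]
\begin{equation}\label{kappa}
A:=\int_{\R^N}U^p(y)e^{-y_N}\,dy,\qquad
\kappa_*:=\min_{t>0}\frac{A^2e^{2t}}{U(t)|U'(t)|}\in(0,\infty).
\end{equation}
The next theorem is proved in Section \ref{sec:half} (see Propositions \ref{prop:nec} and \ref{prop:red} for the profile of the solutions).

\begin{theorem}\label{thm:2}
For every $\eta>0$ there exist $h_0,\delta_0>0$ with the following property. Let $h\ge h_0$, let $K\subset B_{\delta_0}$ be an admissible hole, and put
\[
D=\{x_N>-h\}\setminus K,\qquad \kappa=\frac{\cp K}{\Gamma(2h)} .
\]
\begin{itemize}
\item[(i)] If $\kappa\le\kappa_*-\eta$, problem \eqref{P} has no solution.
\item[(ii)] If $\kappa\ge\kappa_*+\eta$, it has a solution.
\item[(iii)] If $\kappa_*+\eta\le\kappa\le1/\eta$, it has at least two solutions.
\end{itemize}
\end{theorem}

Our last result, proved in Section \ref{sec:cyl}, shows that a hole can even destroy solvability. Let $\omega$ be the unit ball of $\R^{N-1}$ and, for $0<\eps<1/4$, consider the compact convex set
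\[
K_\eps:=\big\{x:\ \dist\big(x,(1-2\eps)\overline\omega\times\{0\}\big)\le\eps\big\}\subset\omega\times\R .
\]

\begin{theorem}\label{thm:3}
There exists $p_0=p_0(N)>1$ such that, if $1<p<p_0$ and $\eps<\eps_0(N,p)$, problem \eqref{P} has no solution in $D=(\omega\times\R)\setminus K_\eps$.
\end{theorem}

The first two theorems come from a balance of forces. The identity of Esteban and Lions says that the forces exerted on a solution by the outer boundary and by the holes cancel. If the solution has size $m$ near a small hole $K$, we show that the force of the hole is $O(m^2\cp K)$, whereas positivity bounds the force of the outer boundary from below by a multiple of $m^2$. Both estimates are independent of the behaviour of the solution far from the hole, and this is why no energy bound is needed. The sharp constant requires in addition a weighted estimate and a Liouville theorem. The matching existence result follows from a Lyapunov--Schmidt reduction in the manner of Floer and Weinstein \cite{FW}, around the projected ground state used by Ni and Wei \cite{NW}.

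We make no claim about sign-changing solutions. Star-shapedness enters the nonexistence proofs only through Lemma \ref{lem:bound}. We do not know the optimal value of $p_0$ in Theorem \ref{thm:3}.

Sections \ref{sec:EL}, \ref{sec:half} and \ref{sec:cyl} treat general Esteban--Lions domains, the half-space and the cylinder, in this order. The reduction is carried out in the Appendix.

\section{The problem on an Esteban--Lions domain}\label{sec:EL}

We first collect the known facts that will be used. The positive $H^1(\R^N)$ solutions of $-\Delta u+u=u^p$ are the translates of $U$, one has $U'(r)<0$ for $r>0$, and the kernel of $-\Delta+1-pU^{p-1}$ in $H^1(\R^N)$ is spanned by the partial derivatives of $U$ \cite{GNN,Kw}. Moreover $U=\Gamma*U^p$, $|\nabla U|\le CU$ and, as $r\to\infty$,
\begin{equation}\label{asy}
r^{\frac{N-1}2}e^r\,\Gamma(r)\to\gamma_N>0,\qquad
\frac{\Gamma'(r)}{\Gamma(r)}\to-1,\qquad \frac{U(r)}{\Gamma(r)}\to A .
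\end{equation}

\begin{theorem}[\cite{PQS}]\label{PQS}
There exists $C=C(N,p)$ such that every positive classical solution of $-\Delta u+u=u^p$ in an arbitrary domain $O\subset\R^N$ satisfies
\[
u(x)+|\nabla u(x)|^{\frac2{p+1}}\le C\big(1+\dist(x,\partial O)^{-\frac2{p-1}}\big),\qquad x\in O.
\]
\end{theorem}

The minimizer $\chi_K$ in the definition of $\cp K$ satisfies
\begin{equation}\label{eqm}
\chi_K=\Gamma*\mu_K,\qquad \mu_K(K)=\cp K,
\end{equation}
for a nonnegative measure $\mu_K$ supported in $K$. Since $N\ge2$, we have $\cp \overline B_\delta\to0$ as $\delta\to0$. For the Harnack inequalities and the local boundedness of subsolutions we refer to \cite[Chapter 8]{GT}. Functions in $H^1_0(D)$ are always extended by zero.

\begin{lemma}[\cite{EL}]\label{lem:EL}
Let $D$ be smooth and let $u$ solve \eqref{P}. If $e\in\R^N$ and $\nu\cdot e\le0$ outside a compact subset of $\partial D$, then $\int_{\partial D}|\nabla u|^2\,\nu\cdot e\,d\sigma=0$.
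\end{lemma}

\begin{proof}
The field $(\partial_eu)\nabla u-\big(\frac12|\nabla u|^2+\frac12u^2-\frac1{p+1}u^{p+1}\big)e$ is integrable and divergence free. Its normal component on $\partial D$ is $\frac12|\nabla u|^2\nu\cdot e$. Multiply it by $\zeta(x/R)$, where $\zeta$ is a radially nonincreasing cut-off function, apply the divergence theorem, and let $R\to\infty$ by monotone convergence.
\end{proof}

\subsection{The force exerted by a small hole}

Fix $0<r\le1$. In this subsection $K\subset B_\delta$ is an admissible hole, $\delta\le r/4$, and $u$ is a positive solution of $-\Delta u+u=u^p$ in $B_{4r}\setminus K$, of class $C^2$ up to $\partial K$ and equal to zero on $K$. We denote by $n$ the outer normal of $K$ and put
\begin{equation}\label{mmuv}
m:=\min_{\partial B_r}u,\qquad \mu:=|\nabla u|\,d\sigma|_{\partial K},\qquad v:=u+\Gamma*\mu .
\end{equation}
In the whole ball $B_{4r}$ we then have
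\begin{equation}\label{eqv}
-\Delta u+u=u^p-\mu,\qquad -\Delta v+v=u^p .
\end{equation}
In the next two lemmas the constants, and the required smallness of $\delta$, depend only on $N$, $p$ and $r$.

\begin{lemma}\label{lem:bound}
If $\delta$ is small, then $m\le C$ and $u\le Cm$ in $B_{2r}$.
\end{lemma}

\begin{proof}
By Theorem \ref{PQS}, $u+|\nabla u|\le C$ for $r\le|x|\le3r$. Pohozaev's identity in $B_{3r}\setminus K$ therefore gives
\[
\Big(\frac N{p+1}-\frac{N-2}2\Big)\int_{B_{3r}}u^{p+1}
+\frac12\int_{\partial K}|\nabla u|^2\,x\cdot n\,d\sigma\le\int_{B_{3r}}u^2+C .
\]
The first coefficient is positive and $x\cdot n\ge0$. Hence $\int_{B_{3r}}u^{p+1}\le C$. By \eqref{eqv} we have $-\Delta u\le u^{p-1}u$, and $u^{p-1}$ is bounded in $L^q(B_{3r})$ with $q=\frac{p+1}{p-1}>\frac N2$. The local boundedness of subsolutions, together with the bound on the annulus, yields $u\le M$ in $B_{3r}$, where $M=M(N,p,r)$.

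Choose $\rho\in(0,r]$ with $\rho^2M^{p-1}\le N$, and let $\delta\le\rho/4$. Harnack's inequality in $B_{3r}\setminus \overline B_{\rho/2}$ gives $u\le Cm$ for $\rho\le|x|\le2r$. Let $S=\sup_{B_\rho}u$. Since $-\Delta u\le M^{p-1}S$ in $B_\rho$, the maximum principle gives
\[
S\le Cm+\frac{\rho^2}{2N}M^{p-1}S\le Cm+\frac S2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:force}
If $\delta$ is small, then $\mu(K)\le Cm\cp K$, $\|v\|_{C^{1,1/2}(B_r)}\le Cm$, and
\begin{equation}\label{force}
\int_{\partial K}|\nabla u|^2\,n\,d\sigma=\cp K\,\Big(\nabla(v^2)(0)+O(m^2\delta^{1/2})\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bound}, $u^p\le Cm$ in $B_{2r}$ and $0\le v\le C(m+\mu(K))$ on $\partial B_{2r}$. Thus \eqref{eqv} gives $\|v\|_{C^{1,1/2}(B_r)}\le C(m+\mu(K))$. On $K$ we have $\chi_K=1$ and $\Gamma*\mu=v$, so \eqref{eqm} implies
\[
\mu(K)=\int\chi_K\,d\mu=\int\Gamma*\mu\,d\mu_K=\int v\,d\mu_K\le C(m+\mu(K))\cp K .
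\]
As $\cp K$ is small, the first two assertions follow, and so does
\begin{equation}\label{mass}
\mu(K)=\cp K\,\big(v(0)+O(m\delta)\big).
\end{equation}

Let $e$ be a unit vector. The function $t\mapsto\iint\Gamma(x-y+te)\,d\mu(x)\,d\mu(y)$ is even. Hence, for small $t>0$,
\[
\int\frac{u(x+te)-u(x-te)}t\,d\mu(x)=\int\frac{v(x+te)-v(x-te)}t\,d\mu(x).
\]
The function $u$ is Lipschitz near $K$, and $u(x\pm te)/t\to|\nabla u(x)|(\pm n\cdot e)^+$ as $t\to0^+$, for every $x\in\partial K$. We obtain
\[
\int_{\partial K}|\nabla u|^2\,n\cdot e\,d\sigma=2\int\partial_ev\,d\mu
=2\mu(K)\big(\partial_ev(0)+O(m\delta^{1/2})\big),
\]
and \eqref{force} follows from \eqref{mass}.
\end{proof}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $r\le1$ such that the balls $\overline B_{4r}(x_j)$ are disjoint and contained in $\Omega$. The set $\Omega'=\Omega\setminus\bigcup_j\overline B_r(x_j)$ is connected. Let $g_j\in H^1(\Omega')$ solve $-\Delta g_j+g_j=0$, with $g_j=1$ on $\partial B_r(x_j)$ and $g_j=0$ on the rest of $\partial\Omega'$. By Hopf's lemma $|\nabla g_j|>0$ on $\partial\Omega$. In view of \eqref{EL} there is $b>0$, independent of the holes, such that
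\[
\int_{\partial\Omega}|\nabla g_j|^2|\nu_N|\,d\sigma\ge b,\qquad j=1,\dots,\ell .
\]
Suppose that $u$ solves \eqref{P}, and let $m_j=\min_{\partial B_r(x_j)}u>0$. The maximum principle gives $u\ge m_jg_j$ in $\Omega'$, whence $|\nabla u|\ge m_j|\nabla g_j|$ on $\partial\Omega$. If $\delta_0$ is small, Lemma \ref{lem:EL} with $e=e_N$ and Lemma \ref{lem:force} yield
\[
b\max_jm_j^2\le\int_{\partial\Omega}|\nabla u|^2|\nu_N|\,d\sigma
=-\sum_j\int_{x_j+\partial K_j}|\nabla u|^2n_N\,d\sigma
\le C\ell\,\cp\overline B_{\delta_0}\,\max_jm_j^2 .
\]
This is impossible once $C\ell\cp\overline B_{\delta_0}<b$.
\end{proof}

\section{The problem on the half-space}\label{sec:half}

Put $H=\{x_N>-h\}$ and $x^*=(x',-2h-x_N)$. The Dirichlet Green function of $-\Delta+1$ in $H$ is $G(x,y)=\Gamma(x-y)-\Gamma(x^*-y)$. Arguing by contradiction, it is enough to prove Theorem \ref{thm:2} along sequences of heights $h_k$ and admissible holes $K_k$ such that
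\begin{equation}\label{seq}
h_k\to\infty,\qquad K_k\subset B_{\delta_k},\quad\delta_k\to0,\qquad
\frac{\cp K_k}{\Gamma(2h_k)}\to\kappa\in[0,\infty].
\end{equation}
From now on $\kappa$ denotes this limit, and we omit the index $k$.

\subsection{Below the threshold}

We begin with a Liouville theorem in which $u$ is not assumed to decay as $x_N\to+\infty$. Its proof uses the moving plane method of \cite{GNN}.

\begin{lemma}\label{lem:liou}
Let $u>0$ solve $-\Delta u+u=u^p$ in $\R^N$, and suppose that $\int u^pe^{-x_N}dx<\infty$. Then $u$ is a translate of $U$.
\end{lemma}

\begin{proof}
By Theorem \ref{PQS}, $u$ and $\nabla u$ are bounded. Hence $u\to0$ at infinity in each half-space $\Sigma_\lambda=\{x_N\le\lambda\}$, and the set $S=\{pu^{p-1}\ge1\}$ meets each $\Sigma_\lambda$ in a compact set.

Let $w_\lambda(x)=u(x',2\lambda-x_N)-u(x)$ on $\Sigma_\lambda$. By convexity, $-\Delta w_\lambda+w_\lambda\ge pu^{p-1}w_\lambda$. Since $w_\lambda\ge-u$, a negative infimum of $w_\lambda$ is attained at an interior point, and the differential inequality forces this point to lie in $S$. In particular $w_\lambda\ge0$ for very negative $\lambda$. Let $\bar\lambda$ be the supremum of those $\lambda$ such that $w_s\ge0$ for all $s\le\lambda$.

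Suppose $\bar\lambda=\infty$. Then $\partial_Nu$ is a nontrivial nonnegative, hence positive, solution of the linearized equation. Consequently $p\int u^{p-1}\phi^2\le\|\phi\|^2$ for all $\phi\in H^1(\R^N)$. For $\phi=ue^{-a|x|}$ with $a>0$, the equation gives
\[
\|\phi\|^2=\int u^{p-1}\phi^2+a^2\int\phi^2\le\Big(\frac1p+a^2\Big)\|\phi\|^2,
\]
which is false for small $a$.

So $\bar\lambda<\infty$, and $w_{\bar\lambda}\ge0$. There are $\lambda_j\downarrow\bar\lambda$ such that $w_{\lambda_j}$ has a negative minimum. The minimum points lie in a compact set, so they accumulate at a point of $\Sigma_{\bar\lambda}$ where $w_{\bar\lambda}=0$ and $\nabla w_{\bar\lambda}=0$. The strong maximum principle and Hopf's lemma give $w_{\bar\lambda}\equiv0$. Thus $u^p\in L^1\cap L^\infty$ and $u=\Gamma*u^p\in H^1(\R^N)$, which proves the claim.
\end{proof}

The Poisson kernel of $-\Delta+1$ in the upper half-space is $P(x',s)=-2\partial_s\Gamma(x',s)$. Its Fourier transform in $x'$ is $\zeta\mapsto e^{-s\sqrt{1+|\zeta|^2}}$, so $\int P(x',h)^2dx'=P(0,2h)=2|\Gamma'(2h)|$. Define
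\[
\theta(y):=\frac{P(y',2h+y_N)}{P(0,2h)},\qquad y\in\overline H .
\]
This function is positive, decays exponentially and solves $-\Delta\theta+\theta=0$ in $H$. By \eqref{asy}, as $h\to\infty$,
\begin{equation}\label{theta}
\int_{\partial H}\theta^2\,d\sigma=\frac{1+o(1)}{2\Gamma(2h)},\qquad
\theta(y)\to e^{-y_N}\quad\text{locally uniformly in }\R^N.
\end{equation}

\begin{lemma}\label{lem:green}
For $h\ge1$ and $y\in H$ with $|y|\ge1$,
\[
G(0,y)\le C\Big(\frac1h+\frac1{|y|}\Big)^{\frac{N-1}2}\theta(y).
\]
\end{lemma}

\begin{proof}
Let $\rho=|y+2he_N|$ and $s=\rho-|y|\in(0,2h]$. From $\rho^2-|y|^2=4h(h+y_N)$ we get $s\le4h(2h+y_N)/\rho$. Hence, by \eqref{asy},
\[
\theta(y)=\frac{|\Gamma'(\rho)|}{|\Gamma'(2h)|}\,\frac{2h+y_N}\rho\ge c\,\frac sh\,\frac{\Gamma(\rho)}{\Gamma(2h)},
\qquad
G(0,y)=\Gamma(|y|)-\Gamma(\rho)\le C\min\{1,s\}\Gamma(|y|).
\]
It follows that
\[
\frac{G(0,y)}{\theta(y)}\le C\Big[\frac hs\min\{1,s\}\,e^{s-2h}\Big]\Big(\frac{\rho}{h|y|}\Big)^{\frac{N-1}2}.
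\]
The square bracket is at most $1$ if $s\ge h$, and at most $he^{-h}\le1$ if $s<h$. Finally, $\rho\le|y|+2h$.
\end{proof}

\begin{proposition}\label{prop:nec}
Assume \eqref{seq} with $\kappa<\infty$, and let $u=u_k$ solve \eqref{P} in $H\setminus K$. Along a subsequence, $u\to U(\cdot+te_N)$ locally uniformly in $\R^N\setminus\{0\}$, where $t>0$ and
\[
A^2e^{2t}\le\kappa\,U(t)|U'(t)|.
\]
In particular $\kappa\ge\kappa_*$.
\end{proposition}

\begin{proof}
We use the notation \eqref{mmuv} with $r=1$. The equations \eqref{eqv} now hold in all of $H$.

\emph{Step 1: a weighted estimate.} Let $T=\int_{\partial H}|\nabla u|^2d\sigma$. Lemma \ref{lem:EL} applies with $e=e_1,\dots,e_N$, and together with \eqref{force} it gives
\begin{equation}\label{balance}
Te_N=-\cp K\,\big(\nabla(v^2)(0)+o(m^2)\big).
\end{equation}
By Green's formula,
\[
\int_Hu^p\theta=\int\theta\,d\mu+\int_{\partial H}\theta\,\partial_Nu\,d\sigma .
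\]
The first term on the right is $o(m)$, by Lemma \ref{lem:force}. We estimate the second one by the Cauchy--Schwarz inequality, \eqref{theta} and \eqref{balance}, and find
\begin{equation}\label{weighted}
\Big(\int_Hu^p\theta\Big)^2\le-\frac\kappa2\,\partial_N(v^2)(0)+o(m^2)\le Cm^2 .
\end{equation}

\emph{Step 2: $m$ stays away from zero.} Let $z(x)=\int_HG(x,y)u^p(y)\,dy$. By \eqref{eqv} we have $z\ge u$, so $z\ge m$ on $\partial B_1$. Since $-\Delta z+z\ge0$, this implies $z(0)\ge cm$ with $c=c(N)>0$. For fixed $R\ge2$ and large $k$, Lemma \ref{lem:bound}, Theorem \ref{PQS} and Harnack's inequality give $u\le C_Rm$ in $B_R$. We split the integral defining $z(0)$ at $|y|=R$ and use Lemma \ref{lem:green} and \eqref{weighted}:
\[
cm\le C_Rm^p+C\Big(\frac1h+\frac1R\Big)^{\frac{N-1}2}m ,
\]
with $C$ independent of $R$. Fixing $R$ large, we conclude that $\liminf m>0$.

\emph{Step 3: the limit.} Since $m\le C$, both $u$ and $v$ are locally uniformly bounded. By \eqref{eqv}, along a subsequence, $v\to v_\infty$ in $C^1_{\rm loc}(\R^N)$. As $\mu(K)\to0$, also $u\to v_\infty$ locally uniformly away from the origin. Hence $v_\infty$ solves the equation in $\R^N$, and it is positive by Step 2. Fatou's lemma and \eqref{weighted} give
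\[
\Big(\int_{\R^N}v_\infty^pe^{-y_N}dy\Big)^2\le-\kappa\,v_\infty(0)\,\partial_Nv_\infty(0).
\]
By Lemma \ref{lem:liou}, $v_\infty=U(\cdot-\xi)$ for some $\xi$, and the left-hand side equals $A^2e^{-2\xi_N}$. The first $N-1$ components of \eqref{balance} give $\partial_jv_\infty(0)=0$ for $j<N$, that is, $\xi=-te_N$. Finally $\partial_Nv_\infty(0)<0$ forces $t>0$.
\end{proof}

\subsection{Above the threshold}

Write $U_\xi=U(\cdot-\xi)$ and, with the convention $1/\infty=0$,
\[
F(\xi):=U^2(\xi)+\frac{A^2}\kappa e^{-2\xi_N}.
\]
The two terms describe the repulsion of a soliton centred at $\xi$ by the hole and by $\partial H$. The following statement is proved in the Appendix.

\begin{proposition}\label{prop:red}
Assume \eqref{seq} with $0<\kappa\le\infty$, and let $Q\subset\R^N$ be compact. For large $k$ there are continuous maps $\xi\mapsto u_\xi\in H^1_0(H\setminus K)$ and $\xi\mapsto b(\xi)\in\R^N$ on $Q$ such that $u_\xi$ solves \eqref{P} whenever $b(\xi)=0$. Moreover, uniformly on $Q$,
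\[
\|u_\xi-U_\xi\|\to0,\qquad \frac{2\,b(\xi)}{\cp K}\to\nabla F(\xi).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (i) follows from Proposition \ref{prop:nec}. Assume now \eqref{seq} with $\kappa>\kappa_*$. Let $t_*$ realize the minimum in \eqref{kappa} and put $f(t)=F(-te_N)$. Then $f'(-1)>0$ and $f'(t_*)<0$. If $\kappa<\infty$, there is also $t_1>t_*$ with $f'(t_1)>0$. For small $a>0$ consider the box
\[
Q_1=[-a,a]^{N-1}\times[-t_*,1]
\]
and, if $\kappa<\infty$, the box $Q_2=[-a,a]^{N-1}\times[-t_1,-t_*]$.

For $j<N$ we have $\xi_j\partial_jF(\xi)<0$ whenever $\xi_j\ne0$. If $a$ is small, $\partial_NF$ has strict and opposite signs on the two horizontal faces of each box. For large $k$ the components of $b$ have the same signs on the faces. The Poincar\'e--Miranda theorem then provides a zero of $b$ in each box, which proves (ii). The zeros stay at a positive distance from the common face of $Q_1$ and $Q_2$, because $\partial_NF\ne0$ there. The corresponding solutions are therefore distinct for large $k$, and (iii) follows.
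\end{proof}

\begin{remark}
For $K=\overline B_\delta$ one has $\cp K\sim4\pi\delta$ if $N=3$, and $\cp K\sim2\pi/|\log\delta|$ if $N=2$. As $h\to\infty$, the transition thus takes place at
\[
\delta\sim\frac{\kappa_*}{32\pi^2}\,\frac{e^{-2h}}h\quad(N=3),\qquad\qquad
|\log\delta|\sim\frac{8\pi^{3/2}}{\kappa_*}\,h^{1/2}e^{2h}\quad(N=2).
\]
\end{remark}

\section{The problem on the cylinder}\label{sec:cyl}

In this section $D=(\omega\times\R)\setminus K_\eps$ and $d(x)=\dist(x,\partial D)$. As $\eps\to0$ the domain splits into two half-cylinders, neither of which carries a solution. The main point is to exclude concentration in the gap between $K_\eps$ and $\partial\omega\times\R$. All constants below are independent of $\eps$.

\begin{lemma}\label{lem:Ls}
There exist $s\in(0,1]$ and $C$, depending only on $N$, such that every solution of \eqref{P} satisfies, for all $a\in\R$,
\[
\int_{\{|x_N-a|<3\}}u^s\le C\max\big\{u^s(0,\tau):\ |\tau|\ge1,\ |\tau-a|\le5\big\}.
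\]
\end{lemma}

\begin{proof}
We claim that each $x\in D$ can be joined to a point $\bar x=(0,\tau)$, with $|\tau|\ge1$ and $|\tau-x_N|\le2$, by a curve of bounded length on which $d$ is at least $c(N)$ times the arclength from $x$. By symmetry let $x_N\ge0$. If $x_N\ge2\eps$, take the segment $t\mapsto((1-t)x',x_N+t)$, $0\le t\le1$, on which $d\ge t$. If $x_N<2\eps$, first join $x$ to a point $y$ with $y_N=2\eps$ and $d(y)\ge\eps/2$, by a curve of length at most $C\eps$ with the required property. This can be done with uniform constants: in a meridian half-plane, after a translation and a dilation by $1/\eps$, the boundary lies on a fixed line and on the boundary of a fixed half-strip with a round end, at distance $1$ from that line. Then follow the above segment from $y$, on which $d\ge(\eps+t)/2$. This proves the claim.

The curve is covered by a chain of at most $C\log(2/d(x))$ overlapping balls of the form $B_{d(y)/4}(y)$. Since $-\Delta u+u\ge0$, the weak Harnack inequality bounds the mean of $u$ on each of them by $C(N)$ times its infimum there. Iterating along the chain, we find $\gamma=\gamma(N)\ge1$ such that the mean of $u$ on $B_{d(x)/4}(x)$ is at most $Cd(x)^{-\gamma}u(\bar x)$.

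Take $s=1/(2\gamma)$. Jensen's inequality and a Whitney covering reduce the lemma to a uniform bound for the integral of $d^{-1/2}$ over $D\cap\{|x_N-a|<4\}$. This bound holds because $K_\eps$ and $\omega$ are convex, so that the part of this set where $d<t$ has measure at most $Ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $p_0=1+2s/N$ and $1<p<p_0$. Suppose that $u=u_\eps$ solves \eqref{P} along a sequence $\eps\to0$.

\emph{Step 1: a uniform bound.} Each $u$ is bounded, being a subsolution in $H^1(\R^N)$ of a subcritical equation. Let $M=\sup u$; testing the equation with $u$ shows that $M\ge1$. Put $\rho=M^{-(p-1)/2}$ and choose $x$ with $u(x)\ge M/2$. Since $-\Delta u\le\rho^{-2}u$ in $\R^N$, the local boundedness estimate gives
\[
M^s\le C\rho^{-N}\int_{B_\rho(x)}u^s .
\]
The points $(0,\tau)$ with $|\tau|\ge1$ lie at distance at least $1/2$ from $\partial D$. By Theorem \ref{PQS} and Lemma \ref{lem:Ls}, the last integral is therefore bounded. Thus $M^{s-N(p-1)/2}\le C$, and $M\le C$ because $p<p_0$.

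\emph{Step 2: the limit.} After a reflection we may assume $m:=u(0,1)\ge u(0,-1)$. Harnack's inequality gives $u(0,\tau)\le Cm$ for $1\le|\tau|\le5$. By Lemma \ref{lem:Ls}, Step 1 and local boundedness, $u/m$ is bounded in $\{|x_N|<5/2\}$. By Caccioppoli's inequality it is bounded in $H^1(\omega\times(-2,2))$. Along a subsequence $m^{p-1}\to\lambda\ge0$, and $u/m$ converges weakly to some $w\ge0$. The convergence holds in $C^1$ near $\overline\omega\times\{1\}$, so $w(0,1)=1$. Moreover
\[
-\Delta w+w=\lambda w^p\quad\text{in }\omega\times(0,2),
\]
and $w$ vanishes on the lateral boundary. It also vanishes on $\omega\times\{0\}$, because $u=0$ on $(1-2\eps)\omega\times\{0\}$. By odd reflection, $w$ is of class $C^2$ on $\overline\omega\times[0,2)$.

\emph{Step 3: a conserved quantity.} For $x_N>\eps$ the equation shows that
\[
\int_\omega\Big((\partial_Nu)^2-|\nabla_{x'}u|^2-u^2+\frac2{p+1}u^{p+1}\Big)dx'
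\]
does not depend on $x_N$. Being integrable in $x_N$, it is zero. We divide by $m^2$ and pass to the limit at $x_N=1$. It follows that
\[
\mathcal H(x_N):=\int_\omega\Big((\partial_Nw)^2-|\nabla_{x'}w|^2-w^2+\frac{2\lambda}{p+1}w^{p+1}\Big)dx'
\]
vanishes at $x_N=1$. But $\mathcal H$ is constant on $[0,2)$, and $\mathcal H(0)=\int_\omega(\partial_Nw)^2dx'>0$ by Hopf's lemma. This is a contradiction.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{prop:red}. Let $D=H\setminus K$. We write $\partial_i$ for $\partial/\partial\xi_i$, and all estimates are uniform for $\xi\in Q$. Note that $\Gamma(2h)=O(\cp K)$, because $\kappa>0$.

Let $G_D$ and $G_H$ be the inverses of $-\Delta+1$ with Dirichlet conditions in $D$ and in $H$. Set
\[
V:=G_D(U_\xi^p),\qquad Z_i:=\partial_iV,\qquad\psi:=U_\xi-V,\qquad E:=\int_{\R^N}U_\xi^{p-1}\psi^2 .
\]
Both $f\mapsto G_Df$ and $f\mapsto\Gamma*f-G_Df$ preserve order, and $|\partial_i(U_\xi^p)|\le CU_\xi^p$. Therefore
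\begin{equation}\label{order}
0\le V\le U_\xi,\qquad|Z_i|\le CV,\qquad|\partial_iU_\xi-Z_i|\le C\psi .
\end{equation}
The functions $V$ and $Z_i$ are the orthogonal projections of $U_\xi$ and $\partial_iU_\xi$ onto $H^1_0(D)$. These projections converge strongly to the identity, since $C_c^\infty(\R^N\setminus\{0\})$ is dense in $H^1(\R^N)$. Thus $\|V-U_\xi\|\to0$ and $\|Z_i-\partial_iU_\xi\|\to0$.

\begin{lemma}\label{lem:psi}
We have $E=o(\cp K)$ and $\int\psi\,\partial_i(U_\xi^p)=\frac12\cp K\,\big(\partial_iF(\xi)+o(1)\big)$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_1+\psi_2$, where $\psi_1=U_\xi-G_H(U_\xi^p)$ and $\psi_2=G_H(U_\xi^p)-V$. Both functions are nonnegative.

\emph{The contribution of $\partial H$.} For $x\in H$,
\[
\psi_1(x)=\int_H\Gamma(x^*-y)U_\xi^p(y)\,dy+\int_{\R^N\setminus H}\Gamma(x-y)U_\xi^p(y)\,dy\le U_\xi(x^*),
\]
while $\psi_1(x)=U_\xi(x)\le U_\xi(x^*)$ outside $H$. This upper bound, Fatou's lemma applied to the first integral, and \eqref{asy} show that
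\[
\frac{\psi_1(x)}{\Gamma(2h)}\to Ae^{-x_N-\xi_N},\qquad
\frac{\psi_1(x)}{\Gamma(2h)}\le C(1+|x|)^{\frac{N-1}2}e^{|x|}.
\]
The product of the last function with $U_\xi^p$ is integrable, as $p>1$. Since $\psi_1\le U_\xi$ and $\psi_1\to0$ pointwise, dominated convergence gives $\int U_\xi^{p-1}\psi_1^2=o(\Gamma(2h))$ and
\begin{equation}\label{psi1}
\int\psi_1\,\partial_i(U_\xi^p)=\Gamma(2h)\Big(Ae^{-\xi_N}\,\partial_i\big(Ae^{-\xi_N}\big)+o(1)\Big).
\end{equation}

\emph{The contribution of the hole.} The maximum principle gives $\psi_2\le U(0)\chi_K$. By \eqref{eqm} and Sobolev's inequality, $\|\chi_K\|_{L^1}=\cp K$ and $\|\chi_K\|_{L^{p+1}}\le C(\cp K)^{1/2}$. Interpolation yields $\int\psi_2^2=o(\cp K)$, and the estimate of $E$ is proved.

Next, $\psi_2=G_H\beta$, where $\beta=U_\xi^p\,dx|_K+|\nabla V|\,d\sigma|_{\partial K}$. On $K$ we have $\psi_2=U_\xi-\psi_1=U(\xi)+o(1)$ and $\Gamma*\beta=\psi_2+o(1)\beta(K)$. Since $\beta(K)=\int\Gamma*\beta\,d\mu_K$ by \eqref{eqm}, it follows that $\beta(K)=\cp K\,(U(\xi)+o(1))$. Finally $G_H(\partial_i(U_\xi^p))-\partial_iU_\xi\to0$ uniformly in $B_1$, so that
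\begin{equation}\label{psi2}
\int\psi_2\,\partial_i(U_\xi^p)=\int G_H\big(\partial_i(U_\xi^p)\big)\,d\beta=\cp K\,\big(U(\xi)\,\partial_iU(\xi)+o(1)\big).
\end{equation}
Adding \eqref{psi1} and \eqref{psi2} completes the proof.
\end{proof}

Let $I(u)=\frac12\|u\|^2-\frac1{p+1}\int(u^+)^{p+1}$ on $H^1_0(D)$. Its nonzero critical points solve \eqref{P}. Let $X$ be the orthogonal complement of $Z_1,\dots,Z_N$ in $H^1_0(D)$.

\begin{lemma}\label{lem:phi}
For large $k$ there exists $\phi=\phi_\xi\in X$, depending continuously on $\xi\in Q$, such that $I'(V+\phi)$ vanishes on $X$ and $\|\phi\|^2\le CE$.
\end{lemma}

\begin{proof}
Let $L:X\to X$ be the operator associated with $I''(V)$. We claim that $\|L\phi\|\ge c\|\phi\|$ for large $k$. Otherwise, along a subsequence, there are points $\xi\to\bar\xi$ and unit vectors $\phi\in X$ with $L\phi\to0$ and $\phi\rightharpoonup\bar\phi$ in $H^1(\R^N)$. The limit $\bar\phi$ is orthogonal to all $\partial_iU_{\bar\xi}$. Every $\zeta\in H^1(\R^N)$ orthogonal to these functions is a strong limit of elements of $X$, so
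\[
\langle\bar\phi,\zeta\rangle=p\int U_{\bar\xi}^{p-1}\bar\phi\,\zeta .
\]
This identity also holds for $\zeta=\partial_iU_{\bar\xi}$. By the nondegeneracy of $U$ we get $\bar\phi=0$. Then $1=p\int V^{p-1}\phi^2+o(1)\to0$ by \eqref{order}, which is absurd.

Being a compact perturbation of the identity, $L$ thus has a uniformly bounded inverse. Moreover $I'(V)\zeta=\int(U_\xi^p-V^p)\zeta$ and $0\le U_\xi^p-V^p\le pU_\xi^{p-1}\psi$, whence $\|I'(V)\|^2\le CE\to0$. The second derivative $I''$ is uniformly continuous on bounded sets, with a modulus independent of $D$. The contraction principle gives $\phi$ with the stated bound. It is unique in a ball of fixed radius, and hence continuous in $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Put $u_\xi=V+\phi$ and $b_i(\xi)=I'(u_\xi)Z_i$. Then $\|u_\xi-U_\xi\|\to0$, and $b(\xi)=0$ implies that $u_\xi$ is a nonzero critical point of $I$. Using $\langle\phi,Z_i\rangle=p\int U_\xi^{p-1}\partial_iU_\xi\,\phi$, we write
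\begin{align*}
b_i={}&\int(U_\xi^p-V^p)Z_i+p\int\big(U_\xi^{p-1}\partial_iU_\xi-V^{p-1}Z_i\big)\phi\\
&-\int\Big(\big((V+\phi)^+\big)^p-V^p-pV^{p-1}\phi\Big)Z_i .
\end{align*}
Since $0\le\psi\le U_\xi$, we have $|U_\xi^p-V^p-pU_\xi^{p-1}\psi|\le CU_\xi^{p-2}\psi^2$. By \eqref{order}, the first integral is therefore $\int\psi\,\partial_i(U_\xi^p)+O(E)$.

In the second integral the bracket is bounded by $CU_\xi^{p-1}\psi$. This follows from \eqref{order} and from $(U_\xi^{p-1}-V^{p-1})V\le U_\xi^p-V^p$. So this integral is $O(E^{1/2}\|\phi\|)=O(E)$.

In the third integral we use $|Z_i|\le CV$ and distinguish the cases $|\phi|\le V/2$ and $|\phi|>V/2$. The integrand is bounded by $C(V^{p-1}\phi^2+|\phi|^{p+1})$, so this term is $O(E)$ as well.

By Lemma \ref{lem:psi} we conclude that $b_i=\frac12\cp K\,(\partial_iF(\xi)+o(1))$.
\end{proof}

\end{document}
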